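\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalC}{\mathcal{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}
\title{Torsion of the Khovanov homology via integral Lee homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumakovitch proved that the Khovanov homology of an H-slim link, such as a
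non-split alternating link, has no odd torsion and has exactly one cyclic
summand of $2$-power order for each knight move pair. We give a short,
self-contained proof. Its main step shows that the torsion of the integral Lee
homology of such a link consists of two copies of the torsion of its Khovanov
homology. Inverting $2$ in the Lee complex then excludes odd torsion, and
reducing the complex modulo $2$ counts the remaining summands.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov~\cite{Kh1} associated with every oriented link $L\subset\R^3$
finitely generated abelian groups $\CalH^{i,j}(L)$. Their ranks $h^{i,j}(L)$
recover the Jones polynomial, normalized to be $q+q^{-1}$ on the unknot:
\begin{equation}\label{eq:jones}
J_L(q)=\sum_{i,j}(-1)^iq^jh^{i,j}(L).
\end{equation}
Torsion plays no part in this formula. Shumakovitch~\cite{Sh1} discovered that
for a large class of links the ranks nevertheless dictate where the torsion
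lies and how many summands it has. The purpose of this note is to simplify the
proof of that result.

\begin{defin}[\cite{Sh1}]
A link $L$ is \emph{H-slim} if there is an integer $s$ such that
$\CalH^{i,j}(L)=0$ unless $j=2i+s\pm1$, and the groups $\CalH^{i,2i+s+1}(L)$ on
the upper of these two diagonals are torsion-free.
\end{defin}

The main supply of examples comes from the following theorem. We need it only
to specialize our statements to alternating links.

\begin{thm}[Lee~\cite{L1,L2}]\label{thm:lee}
A non-split alternating link $L$ is H-slim with $s=-\sigma(L)$, where
$\sigma(L)$ is its signature.
\end{thm}

Let $L_1,\dots,L_m$ be the components of $L$. Denote by $e_i$ the number of
subsets $S\subset\{2,\dots,m\}$ such that
\begin{equation}\label{eq:ei}
i=2\sum_{k\in S,\ l\notin S}\lk(L_k,L_l),
\end{equation}
where $l$ ranges over $\{1,\dots,m\}\setminus S$. For a knot, $e_0=1$ and all
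other $e_i$ vanish.

Lee~\cite{L2} showed that once $e_i$ is subtracted from both ranks
$h^{i,2i+s\pm1}(L)$ of an H-slim link, what remains falls into \emph{knight
move pairs}, that is, pairs of equal numbers in bidegrees $(i,j)$ and
$(i+1,j+4)$. A link whose ranks have such a pattern is called
\emph{WT-simple} in~\cite{Sh1} if its torsion subgroup is a sum of cyclic
$2$-groups, with one summand in bidegree $(i+1,j+2)$ for each unit of such a
pair and no others.

\begin{example}
The right-handed trefoil has $s=2$. Its homology is $\Z$ in bidegrees $(0,1)$,
$(0,3)$, $(2,5)$ and $(3,9)$, and $\Z_2=\Z/2\Z$ in bidegree $(3,7)$. The last
three groups form a knight move pair together with its torsion.
\end{example}

Here are the two main theorems of~\cite{Sh1}. Our proof yields Lee's rank
formula along the way, so we include it in the second statement.

\begin{mainthm}[Shumakovitch]\label{thm:odd}
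The torsion subgroup of the Khovanov homology of an H-slim link is a $2$-group.
\end{mainthm}

\begin{mainthm}[Shumakovitch]\label{thm:WT}
Every H-slim link $L$ is WT-simple. Explicitly, there are integers $g_i\ge0$,
almost all zero, such that
\[
\CalH^{i,2i+s+1}(L)\cong\Z^{e_i+g_{i-1}},\qquad
\CalH^{i,2i+s-1}(L)\cong\Z^{e_i+g_i}\oplus T^i
\]
for all $i$, where $T^i$ is a direct sum of exactly $g_{i-1}$ non-trivial
cyclic $2$-groups.
\end{mainthm}

\begin{maincor}\label{cor:alt}
Up to the orders of the cyclic $2$-groups, the Khovanov homology of a non-split
alternating knot is determined by its Jones polynomial and signature. The same
holds for non-split alternating links, given the numbers $e_i$.
\end{maincor}

\begin{rem}
For links, the $e_i$ are left implicit in the corresponding corollary
of~\cite{Sh1}. They enter there through Lee's rank formula.
\end{rem}

The original proof treats the two theorems separately. For the first, it
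transfers Lee's theory to $\Z_p$ for every odd prime $p$ and compares the
result with her theorem over $\Q$. For the second, it constructs a new
differential $\nu$ on the Khovanov homology over $\Z_2$ and proves that $\nu$
is acyclic. Shumakovitch~\cite{Sh2} later showed that all the cyclic summands
have order $2$, by relating $\nu$ to the Bockstein and Turner differentials.

The shortest later argument known to us is that of Kelom\"aki and
Sch\"utz~\cite[Lemma~3.5]{KS}. It is written for quasi-alternating links and
also gives the order of the summands. It starts from the fact that the reduced
homology is free and lies on one diagonal, which for an H-slim link would have
to be derived first. It then uses the exact sequence relating reduced and
unreduced homology, the identification of its connecting map with twice the
first differential of the reduced integral Bar-Natan--Lee--Turner spectral
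sequence, and the freeness of the second page of that spectral sequence. A
closely related description of the reduced complex of a thin knot is given by
Iltgen, Lewark and Marino~\cite[Lemma~3.32]{ILM}.

Our proof of Theorems~\ref{thm:odd} and~\ref{thm:WT} needs no reduced homology,
no Bar-Natan or Turner deformation, and no operator $\nu$, and it identifies no
connecting map. Its only auxiliary object is Lee's complex, taken over $\Z$.
For an H-slim link, the exact sequence of a pair shows that
\begin{equation}\label{eq:key}
\Tors\CalH^i_{\mathrm{Lee}}(L)\cong
\Tors\CalH^{i,*}(L)\oplus\Tors\CalH^{i,*}(L).
\end{equation}
Lee homology never has odd torsion, which gives Theorem~\ref{thm:odd}. Modulo
$2$ the two theories coincide, so the extra copy of the torsion
in~\eqref{eq:key} must make up exactly for the knight move pairs, which are
absent from the free part of Lee homology. This gives Theorem~\ref{thm:WT}.

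\begin{rem}
The three general properties of Lee's complex that we use are known. They are
credited, and proved in full, in Section~\ref{sec:complexes}. The exact
sequence is an integral form of Lee's description of her homology for thin
links~\cite[Theorem~4.4]{L2}, and the closing induction resembles the one
in~\cite{Sh1}. What appears to be new is the comparison~\eqref{eq:key} and the
derivation of both theorems from it.
\end{rem}

Section~\ref{sec:complexes} concerns arbitrary links. Section~\ref{sec:slim}
contains the proofs of the three statements above. The supplementary
Section~\ref{sec:order}, on which nothing else depends, shows
that~\eqref{eq:key} also leads quickly to the refinement of~\cite{Sh2}.

\section{Khovanov and Lee complexes and their properties}\label{sec:complexes}

\subsection{Generators and differentials}
Fix a diagram $D$ of $L$ with $n_+$ positive and $n_-$ negative crossings. A
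\emph{state} is a choice of the $0$- or the $1$-smoothing at each crossing. The
smoothing that respects the orientation is the $0$-smoothing at a positive
crossing and the $1$-smoothing at a negative one.

Let $A=\Z1\oplus\Z X$. To a state we assign the tensor product of copies of
$A$, one for each circle of the smoothed diagram, and we let $\CalC$ be the
direct sum of these groups over all states. Thus a generator of $\CalC$ is a
state whose circles are labeled by $1$ or $X$. If the state has $r$
$1$-smoothings, the generator has bidegree
\[
i=r-n_-,\qquad
j=\#\{\text{labels }1\}-\#\{\text{labels }X\}+r+n_+-2n_-.
\]
Changing one smoothing changes the number of circles by one, so all the values
of $j$ have the same parity. From now on $j$ denotes an integer of this parity.

For $\varepsilon\in\{0,1\}$, give $A$ the multiplication of
$\Z[X]/(X^2-\varepsilon)$ and the comultiplication
\[
\Delta(1)=1\otimes X+X\otimes1,\qquad
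\Delta(X)=X\otimes X+\varepsilon\,1\otimes1.
\]
Both maps commute with multiplication by $X$ on any one tensor factor. Changing
a $0$-smoothing to a $1$-smoothing merges two circles or splits one, and we
apply the multiplication or $\Delta$ accordingly. The sum of these maps, with
the usual signs depending only on the states, is a differential on
$\CalC$; see~\cite{Kh1,Kh2}.

For $\varepsilon=0$ this is the Khovanov differential $d$. It has bidegree
$(1,0)$ and homology $\CalH(L)$. For $\varepsilon=1$ it is the Lee differential
$d+\Phi$. Here $\Phi$ collects the terms $X\otimes X\mapsto1$ and
$X\mapsto1\otimes1$, and so has bidegree $(1,4)$. We write
$\Lambda=(\CalC,d+\Phi)$ for the Lee complex and
$\CalH^i_{\mathrm{Lee}}(L)=H^i(\Lambda)$ for its homology over $\Z$.

\subsection{The grading modulo $4$}
The differential $d+\Phi$ preserves $j$ modulo $4$, a fact exploited by
Rasmussen~\cite{R}. Hence $\Lambda=\Lambda_j\oplus\Lambda_{j+2}$ as a complex,
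where $\Lambda_j=\bigoplus_{k\in\Z}\CalC^{*,j+4k}$.

\begin{lem}\label{lem:halves}
The complexes $\Lambda_j$ and $\Lambda_{j+2}$ are isomorphic. Consequently the
group $E^i=H^i(\Lambda_j)$ is independent of $j$ up to isomorphism, and
$\CalH^i_{\mathrm{Lee}}(L)\cong E^i\oplus E^i$.
\end{lem}
\begin{proof}
Mark a point of $D$ away from the crossings. Multiplying the label of the
marked circle by $X$ is a chain map of $\Lambda$. Since $X^2=1$, it is an
involution and changes $j$ by $\pm2$. Hence it exchanges the two summands.
\end{proof}

\subsection{Changing the coefficients}
Put $\va=1+X$ and $\vb=1-X$. For $\varepsilon=1$ we have
\begin{equation}\label{eq:ab}
\va^2=2\va,\quad \vb^2=2\vb,\quad \va\vb=0,\qquad
\Delta(\va)=\va\otimes\va,\quad \Delta(\vb)=-\vb\otimes\vb.
\end{equation}

\begin{lem}[Khovanov~\cite{Kh2}; see also~\cite{MTV}]\label{lem:mod2}
Modulo $2$, the Lee and Khovanov complexes are isomorphic by a map that
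preserves $i$.
\end{lem}
\begin{proof}
Use the basis $1,\va$ of $A$. Modulo $2$ we have $\va^2=0$,
$\Delta(1)=1\otimes\va+\va\otimes1$ and $\Delta(\va)=\va\otimes\va$. These are
the formulas for $\varepsilon=0$, with $\va$ in place of $X$.
\end{proof}

The rank in the next lemma was computed by Lee~\cite{L2}, and the absence of
odd torsion was noted by Mackaay, Turner and Vaz~\cite{MTV}. The proof by
colorings is that of Wehrli~\cite[\S2.1]{W} and of Bar-Natan and
Morrison~\cite{BM}.

\begin{lem}\label{lem:half}
$\CalH^i_{\mathrm{Lee}}(L)\otimes\Z[\frac12]$ is a free $\Z[\frac12]$-module of
rank $2e_i$. Hence $E^i$ has rank $e_i$, and its torsion subgroup is a
$2$-group.
\end{lem}
\begin{proof}
Over $\Z[\frac12]$ we may use $\va$ and $\vb$ as labels. Cut $D$ at its
crossings into edges, counting a component without crossings as one edge. Each
generator then colors the edges by $\va$ and $\vb$. By~\eqref{eq:ab}, the
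differential preserves this coloring, so the complex splits into summands
indexed by colorings. The generators of a summand correspond to the states in
which every smoothing joins edges of equal color.

Consider a non-zero summand. If all four edge ends at some crossing have the
same color, both smoothings are allowed there. By~\eqref{eq:ab}, changing that
smoothing matches the generators in pairs, with invertible coefficients. The
summand is thus the cone of an isomorphism and is acyclic. Otherwise exactly
one smoothing is allowed at each crossing, and the summand has a single
generator. This case occurs precisely when opposite ends have different colors
at every crossing. The homology is therefore free on the colorings with this
property.

To count them, shade the regions of $D$ like a chessboard. Direct each
$\va$-edge so that the shading is on its left, and each $\vb$-edge so that it
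is on its right. The shading switches sides when a strand passes through a
crossing, so our colorings correspond bijectively to the orientations of $L$.
Two adjacent ends have equal colors exactly when one enters the crossing and
the other leaves it. The generator therefore lies in the state that respects
the corresponding orientation.

For the given orientation of $L$ this state has $i=0$. Reversing the components
indexed by $S\subset\{1,\dots,m\}$ changes the state exactly at the crossings
between these components and the others, and each such crossing changes $i$ by
its sign. The resulting degree is~\eqref{eq:ei}. It is the same for $S$ and its
complement, so there are $2e_i$ generators in degree $i$. The statement about
$E^i$ now follows from Lemma~\ref{lem:halves}.
\end{proof}

\section{Torsion of H-slim links}\label{sec:slim}

Throughout this section $L$ is H-slim. Since $J_L\ne0$, its homology is
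non-zero, so the numbers $2i+s\pm1$ have the parity fixed above. Let
$T^i=\Tors\CalH^{i,2i+s-1}(L)$. This is all the torsion of $\CalH(L)$ in
homological degree $i$.

\subsection{An exact sequence along a knight move}

\begin{prop}\label{prop:exact}
For every $i$ and for $j=2i+s-1$ there is an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow E^i\longrightarrow\CalH^{i,j}(L)\longrightarrow
\CalH^{i+1,j+4}(L)\longrightarrow E^{i+1}\longrightarrow0.
\end{equation}
\end{prop}
\begin{proof}
The subcomplexes $F_r=\bigoplus_{k\ge r}\CalC^{*,j+4k}$ form a finite
decreasing filtration of $\Lambda_j$. The quotient $F_r/F_{r+1}$ is the
Khovanov complex $(\CalC^{*,j+4r},d)$. Since $L$ is H-slim, this quotient has
homology only in degrees $i+2r-1$ and $i+2r$. By induction on the number of
layers,
\[
H^n(F_r)=0\ \text{ for } n\le i+2r-2,\qquad
H^n(\Lambda_j/F_r)=0\ \text{ for } n\ge i+2r-1.
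\]
With $r=1$, the exact sequence of the pair $(\Lambda_j,F_1)$ becomes
\[
0\longrightarrow E^i\longrightarrow H^i(\Lambda_j/F_1)\longrightarrow
H^{i+1}(F_1)\longrightarrow E^{i+1}\longrightarrow0.
\]
With $r=0$, we see that $\Lambda_j/F_0$ has no homology in degrees $i-1$ and
$i$, so $H^i(\Lambda_j/F_1)\cong H^i(F_0/F_1)=\CalH^{i,j}(L)$. With $r=2$, we
see that $F_2$ has no homology in degrees $i+1$ and $i+2$, so
$H^{i+1}(F_1)\cong H^{i+1}(F_1/F_2)=\CalH^{i+1,j+4}(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}
The group $\CalH^{i+1,j+4}(L)$ in~\eqref{eq:exact} lies on the upper diagonal
and is therefore torsion-free. The middle map thus kills $T^i$, and exactness
gives
\begin{equation}\label{eq:tors}
T^i\cong\Tors E^i.
\end{equation}
This is a $2$-group by Lemma~\ref{lem:half}.\qed

\medskip
Together with Lemma~\ref{lem:halves}, the isomorphism~\eqref{eq:tors} also
proves~\eqref{eq:key}.

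\subsection{Proof of Theorem~\ref{thm:WT}}
Let $g_i$ be the rank of the image of the middle map in~\eqref{eq:exact}. Since
$\rk E^i=e_i$, exactness gives, for all $i$,
\[
h^{i,2i+s-1}(L)=e_i+g_i,\qquad h^{i,2i+s+1}(L)=e_i+g_{i-1}.
\]
Let $t_i$ be the number of cyclic summands of the $2$-group $T^i$. It remains
to show that $t_i=g_{i-1}$.

In degree $i$, Khovanov homology has rank $2e_i+g_i+g_{i-1}$ and $t_i$ cyclic
torsion summands. By~\eqref{eq:key}, Lee homology has $2t_i$ such summands, and
its rank is $2e_i$. According to Lemma~\ref{lem:mod2}, the two complexes have
the same $i$-th Betti number over $\Z_2$. Computing it on each side by the
Universal Coefficient Theorem, we get
\[
(2e_i+g_i+g_{i-1})+t_i+t_{i+1}=2e_i+2t_i+2t_{i+1}.
\]
Hence $t_{i+1}-g_i=-(t_i-g_{i-1})$ for all $i$. These differences vanish for
$i\ll0$, so all of them vanish.\qed

\subsection{Proof of Corollary~\ref{cor:alt}}
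By Theorem~\ref{thm:lee}, the link is H-slim and $s=-\sigma(L)$. Substituting
the ranks from Theorem~\ref{thm:WT} into~\eqref{eq:jones} gives
\[
q^{1-s}J_L(q)=(1+q^2)\sum_ie_i(-q^2)^i+(1-q^4)\sum_ig_i(-q^2)^i.
\]
Thus $J_L$, $\sigma(L)$ and the $e_i$ determine the $g_i$, and
Theorem~\ref{thm:WT} does the rest.\qed

\section{The order of the torsion}\label{sec:order}

This section is not needed for the results above. Unlike them, it relies on an
outside theorem. Let $\tau\colon\CalC\to\CalC$ be the map of bidegree $(1,2)$
assembled like $d$ from the merge $X\otimes X\mapsto X$ and the split
$1\mapsto-1\otimes1$, both of which vanish on the other basis elements. Modulo
$2$ it induces Turner's differential $\tau_*$ on $\CalH(L;\Z_2)$.

\begin{thm}[Turner~\cite{T}; stated in this form in {\cite[\S2.3]{Sh2}}]
\label{thm:turner}
If $L$ has $m$ components and $\CalH(L;\Z_2)$ lies on two adjacent diagonals,
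then the homology of $\tau_*$ has dimension $2^m$.
\end{thm}

\begin{prop}[Shumakovitch~\cite{Sh2}]
If $L$ is H-slim, then all cyclic summands of the groups $T^i$ have order $2$.
\end{prop}
\begin{proof}
By the Universal Coefficient Theorem, $\CalH(L;\Z_2)$ lies on the diagonals
$j=2i+s\pm1$. Let $N$ be its dimension. Theorem~\ref{thm:turner} gives
$\rk\tau_*=(N-2^m)/2$. By Lemmas~\ref{lem:mod2} and~\ref{lem:half}, this is
also the total number of cyclic torsion summands of $\CalH_{\mathrm{Lee}}(L)$.

Over $\Z$, Lee's formulas in the basis $1,\va$ read $\va^2=2\va$,
$\Delta(\va)=\va\otimes\va$ and
$\Delta(1)=1\otimes\va+\va\otimes1-2(1\otimes1)$. Renaming $\va$ as $X$
therefore identifies $\Lambda$ with $(\CalC,d+2\tau)$. The mod $2$ Bockstein
map of this complex is $\beta+\tau_*$, where $\beta$ is the Bockstein map of
$(\CalC,d)$. Since $\tau_*$ preserves $j-2i$ and $\beta$ lowers it, the sum is
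block triangular, and $\rk(\beta+\tau_*)\ge\rk\tau_*$. The rank of a Bockstein
map is the number of summands $\Z_2$ in integral homology. So every cyclic
torsion summand of $\CalH_{\mathrm{Lee}}(L)$ is $\Z_2$, and~\eqref{eq:key}
transfers this to $\CalH(L)$.
\end{proof}

\end{document}
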